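\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\zero}{\mathbf 0}
\newcommand{\one}{\mathbf 1}
\newcommand{\Dom}{\mathcal D}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Carleman estimates and hard cores]{Carleman estimates and absence of positive eigenvalues for $N$-body systems with hard cores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using a Carleman estimate, we show that an $N$-body Schr\"odinger operator
\[
H=-\Delta+\sum_bV_b(x^b)
\]
with hard cores and decaying potentials, locally bounded off the cores, has no positive eigenvalues if its configuration space is connected. The number of particles is arbitrary and the cores are arbitrary compact sets. This answers a question of Griesemer, which Ito and Skibsted had settled for two particles and smooth strictly convex cores.
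\end{abstract}

\subjclass[2020]{35J10, 35B60, 81V70}
\keywords{Carleman estimates, hard cores, embedded eigenvalues, unique continuation}
\maketitle

\section{Introduction}\label{sec:intro}

The energy of $N$ quantum particles in $\R^d$ is described by the operator
\begin{equation}\label{eq:particles}
H=\sum_{j=1}^N\Big(-\frac{1}{2m_j}\Delta_{x_j}+v_j(x_j)\Big)+\sum_{i<j}v_{ij}(x_i-x_j).
\end{equation}
The particles have \emph{hard cores} when they are confined, by Dirichlet conditions, to the region where $x_j\notin K_j$ and $x_i-x_j\notin K_{ij}$, for given compact sets $K_j,K_{ij}\subset\R^d$. Hard spheres, and electrons moving among fixed nuclei of finite size, are the basic examples. A core with a closed cavity can hold particles at arbitrarily high energy. Our question is whether positive eigenvalues can occur when there is no confinement of this kind and the potentials decay at infinity.

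For one particle the answer is negative, by the work of Kato \cite{K}, Agmon \cite{A} and Simon \cite{S}. Froese and Herbst \cite{FH} obtained the same answer for $N$ particles without cores, under restrictions on the local singularities of the potentials. They argued by induction in two steps: an eigenfunction of positive energy decays faster than every exponential, and an eigenfunction with such decay is zero.

The spectral theory of systems with hard cores was developed by Boutet de Monvel, Georgescu and Soffer \cite{BGS} and by Griesemer \cite{Gri}. Griesemer carried out the first step, and posed the absence of positive eigenvalues, under a connectedness condition, as an open problem. Ito and Skibsted \cite{IS1} reduced the second step to high energy resolvent bounds for subsystems. They proved these bounds, and so solved the problem, for $N=2$ and smooth strictly convex cores. The first step was later refined in \cite{IS2,AIIS}. We know of no later progress on the second.

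We work in the usual geometric setting. Let $X\neq\{0\}$ be a Euclidean space and let $\{X^a\}$ be a finite family of subspaces which is closed under sums and contains $X^{\zero}=\{0\}$ and $X^{\one}=X$. Write $b\le a$ if $X^b\subset X^a$, and put $X^{a\vee b}=X^a+X^b$ and $X_a=(X^a)^\perp$. Vectors and gradients split as $x=x^a+x_a$ and $\nabla=\nabla^a+\nabla_a$. We set $\langle x\rangle=(1+|x|^2)^{1/2}$.

Fix $R_0\ge1$ and $0<\epsilon<\frac12$. For each $b\ne\zero$ we are given a compact, possibly empty, set $K_b\subset\{y\in X^b:|y|\le R_0\}$, with complement $\Omega_b=X^b\setminus K_b$, and a potential $V_b=V_b^l+V_b^s+V_b^c$. All three parts are real. The first two satisfy
\begin{align}
&V_b^l\in C^1(X^b),\qquad |V_b^l(y)|+\langle y\rangle|\nabla V_b^l(y)|\le C\langle y\rangle^{-\epsilon},\label{eq:long}\\
&V_b^s\in L^\infty(X^b),\qquad |y|\,V_b^s(y)\to0\quad\text{as }|y|\to\infty.\label{eq:short}
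\end{align}
The third is $V_b^c=P_b+\nu_b$, where $0\le P_b\in L^1_{loc}(\Omega_b)$ and $\nu_b$ is a real distribution on $\Omega_b$. Both vanish for $|y|>R_0$, and for every $\gamma>0$
\begin{equation}\label{eq:core}
\big|(\nu_b,|\psi|^2)\big|\le\gamma\|\nabla\psi\|^2+C_\gamma\|\psi\|^2,\qquad\psi\in C_c^\infty(\Omega_b).
\end{equation}
Here $\|\cdot\|$ is the $L^2$ norm. The configuration space is
\[
\Omega=\{x\in X:\ x^b\notin K_b\text{ for all }b\neq\zero\},
\]
and $H=-\Delta+\sum_{b\ne\zero}V_b(x^b)$ is the self-adjoint operator in $L^2(\Omega)$ obtained by closing its quadratic form from $C_c^\infty(\Omega)$. The operator \eqref{eq:particles} corresponds to $X=\R^{dN}$ with the metric $\sum2m_j|x_j|^2$, the $X_a$ being the intersections of the subspaces $\{x_j=0\}$ and $\{x_i=x_j\}$.

Keeping only the indices $b\le a$, we get an open set $\Omega^a\subset X^a$ and an operator $H^a$ of the same kind in $L^2(\Omega^a)$. By convention $H^{\zero}=0$ in $\C$. The set $\mathcal T$ of \emph{thresholds} consists of the eigenvalues of the operators $H^a$, $a\ne\one$. Our main result is the following.

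\begin{theorem}\label{thm:main}
Assume \eqref{eq:long}--\eqref{eq:core}, and let each $V_b^c$ be a locally bounded function in $\Omega_b$. If $\Omega$ is connected, then $H$ has no positive eigenvalues.

More generally, $H$ has neither positive eigenvalues nor positive thresholds if and only if none of the sets $\Omega^a$, $a\ne\zero$, has a bounded connected component.
\end{theorem}

\begin{remark}[Cores]
The cores need not be smooth, convex or non-trapping. For instance, let $d\ge2$ and let $K\subset\R^d$ be compact with connected complement. The theorem applies to any number of point charges in $\R^d\setminus K$ with Coulomb interactions and with fixed Coulomb centres in $K$. Here one takes $K_{ij}=\{0\}$, since deleting subspaces of codimension at least two affects neither connectedness nor $H_0^1$.

It also applies if every nonempty $K_b$ is star-shaped about the origin, as for hard spheres, because then $t\Omega^a\subset\Omega^a$ for $t\ge1$. Bosons and fermions are covered by restriction to invariant subspaces.
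\end{remark}

\begin{remark}[Decay]
In \eqref{eq:short} one cannot replace $o(|y|^{-1})$ by $O(|y|^{-1})$, even for one particle, because of the example of von Neumann and Wigner \cite[Section XIII.13]{RS}.
\end{remark}

Local boundedness enters Theorem \ref{thm:main} only through local unique continuation. Without it we have the next result, which also describes the possible rates of decay
\[
\alpha(u)=\sup\{\beta\ge0:\ e^{\beta|x|}u\in L^2(\Omega)\}\in[0,\infty].
\]

\begin{theorem}\label{thm:decay}
Assume \eqref{eq:long}--\eqref{eq:core}. There is a ball $B\subset X$ such that the following holds whenever $u\ne0$ is in the domain of $H$ and $Hu=Eu$.
\begin{itemize}
\item[(i)] If $\alpha(u)=\infty$, then $u=0$ outside $B$.
\item[(ii)] If $\alpha(u)<\infty$, then $E+\alpha(u)^2\in\mathcal T$.
\item[(iii)] If no $H^a$, $a\ne\zero$, has an eigenfunction with bounded support, then $\mathcal T\subset(-\infty,0]$, $E\le0$ and $\alpha(u)\le\sqrt{-E}$.
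\end{itemize}
\end{theorem}

\begin{remark}[Regularity]
A form-compact potential satisfies \eqref{eq:core}, so our hypotheses include the general hard-core model of \cite{IS1}. Thus the resolvent bounds assumed in the $N$-body scheme of that paper can be dropped. Delta shells and Lennard-Jones singularities are allowed as well. For part (i), the proof uses \eqref{eq:short} only in the weaker form
\begin{equation}\label{eq:half}
|V_b^s(y)|\le C\langle y\rangle^{-\frac12-\epsilon}.
\end{equation}
\end{remark}

The new statement is (i), and its proof rests on an idea of Escauriaza, Fanelli and Vega \cite{EFV}. To limit the decay of waveguides for the Laplace equation, they used a convex Carleman weight which ignores one of the variables, grows only linearly, and has second radial derivative $r^{-1}(1+\log r)^{-2}$. This slight convexity produces a positive term of zero order in the commutator, large enough to absorb potentials of size $r^{-1/2-\epsilon}$ and radial derivatives of size $r^{-1-\epsilon}$.

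Near a collision plane $X_b$, a hard-core system is a waveguide whose cross-section $\Omega_b$ is arbitrary near the origin. We compose the weight of \cite{EFV} with a homogeneous convex function, of the kind introduced by Yafaev \cite{Y}, which is independent of $x^b$ in a cone around $X_b$. The cores and the singularities then drop out of the commutator, all remaining errors decay, and the term of zero order dominates them. No information on the dynamics in the cross-section is needed.

Section \ref{sec:comm} contains the commutator identity and Section \ref{sec:proof} the proofs of the theorems. Part (ii) is the Froese--Herbst theorem, known for hard cores under somewhat different hypotheses \cite{Gri,AIIS}. We prove it under ours in Appendix \ref{sec:app}.

\section{Commutator Lemma}\label{sec:comm}

Since $\partial\Omega$ has no regularity, we compute commutators by means of flows instead of integrating by parts up to the boundary. Vector fields tangent to the cores are also the basis of \cite{Gri,IS1}.

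Functions on $\Omega$ are extended by zero to $X$, and $\langle f,g\rangle=\int f\overline g\,dx$. Let $q$ be the closed form of $H$. Its domain $Q\subset H^1(X)$ is the closure of $C_c^\infty(\Omega)$ for the norm
\[
\|f\|_Q^2=\int\big(|f|^2+|\nabla f|^2+P|f|^2\big)\,dx,\qquad P=\sum_{b\ne\zero}P_b(x^b).
\]
Indeed, applying \eqref{eq:core} for fixed $x_b$ and integrating shows that $q$ is bounded for this norm and that
\begin{equation}\label{eq:coercive}
\|f\|_Q^2\le2q(f,f)+C\|f\|^2.
\end{equation}
We write $q^a,Q^a$ for the same objects attached to $H^a$. Let $H_c$ be the operator obtained from $H$ by omitting the bounded terms $V_b^l,V_b^s$. It has the same domain $\Dom(H)$.

For a smooth real vector field $Z$ on $X$ put
\[
A_Z=2Z\cdot\nabla+\dv Z.
\]
We call $Z$ \emph{tangential} if, for every $b\ne\zero$, $Z^b(x)=0$ whenever $|x^b|\le2R_0$.

\begin{proposition}[Commutator Lemma]\label{prop:comm}
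If $Z$ is tangential with compact support and $f\in\Dom(H)$, then
\begin{equation}\label{eq:comm}
2\Re\langle H_cf,A_Zf\rangle
=4\Re\int\sum_{j,k}\partial_jZ_k\,\partial_jf\,\partial_k\overline f\,dx-\int(\Delta\dv Z)|f|^2\,dx.
\end{equation}
\end{proposition}

\begin{proof}
Let $\Phi_s$ be the flow of $2Z$ and $U_sg=(\det D\Phi_s)^{1/2}g\circ\Phi_s$. This group is unitary on $L^2(X)$ and strongly continuous on $H^1(X)$. For $g\in H^1(X)$ we have $s^{-1}(U_sg-g)\to A_Zg$ in $L^2$ as $s\to0$.

If $|x^b|\le2R_0$, then $Z$ is tangent to the affine space $x+X_b$, which is therefore invariant under the flow. Hence the set $\{|x^b|>2R_0\}$ is invariant too. It follows that $\Phi_s(\Omega)=\Omega$, and that $\psi(x^b)$ is invariant for every $\psi$ supported in $\{|y|<2R_0\}$. Integrating against such $\psi$ and changing variables gives, for $g,h\in C_c^\infty(\Omega)$,
\[
\int_{X_b}U_sg\,\overline{U_sh}\,dx_b=\int_{X_b}g\overline h\,dx_b\qquad\text{if }|x^b|<2R_0.
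\]
So $U_s$ preserves the forms defined by $P_b$ and $\nu_b$. In particular it is bounded on $Q$, and it preserves these forms on all of $Q$.

Put $t_s(g,h)=\int\nabla U_sg\cdot\nabla\overline{U_sh}\,dx$. By the invariance just proved,
\begin{equation}\label{eq:difference}
\langle U_sf,H_cf\rangle-\langle H_cf,U_{-s}f\rangle=(t_s-t_0)(f,U_{-s}f).
\end{equation}
After a change of variables,
\[
t_s(g,h)=\sum_{|\beta|,|\gamma|\le1}\int c_{\beta\gamma}(s,x)\,\partial^\beta g\,\partial^\gamma\overline h\,dx,
\]
where the coefficients are smooth, and constant for $x$ outside a compact set. Thus $s^{-1}(t_s-t_0)$ converges in norm to a bounded form $t'$ on $H^1(X)$. For $g\in C_c^\infty(X)$ we have $t'(g,g)=2\Re\langle-\Delta g,A_Zg\rangle$. Integration by parts in $X$ identifies this with the right-hand side of \eqref{eq:comm}, and by density the identification holds on $H^1(X)$. Now take real parts in \eqref{eq:difference}, divide by $s$ and let $s\to0$.
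\end{proof}

\begin{remark}
Bounded potentials are handled directly. For $f\in H^1(X)$ we have $\Re(f\,\overline{A_Zf})=\dv(|f|^2Z)$. So if $Z$ has compact support and $W$ is real and bounded on it,
\begin{equation}\label{eq:potential}
2\Re\langle Wf,A_Zf\rangle=2\int W\dv(|f|^2Z)\,dx.
\end{equation}
This equals $-2\int(Z\cdot\nabla W)|f|^2dx$ when $W\in C^1$. Moreover, if $Y$ is a smooth compactly supported field with values in $X_b$, integration in $x_b$ gives
\begin{equation}\label{eq:fibre}
\int V_b^s(x^b)\dv(|f|^2Y)\,dx=0.
\end{equation}
\end{remark}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:decay}}\label{sec:proof}

From now on $\chi:[0,\infty)\to[0,1]$ is a fixed smooth function, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

\subsection{Preliminaries}
Let $\theta\in C^\infty(X)$ be real, with $\theta,\nabla\theta,\Delta\theta$ bounded. Multiplication by $\theta$ is bounded on $Q$, and the potential part of $q(f,g)$ depends only on the product $f\overline g$. Hence $f\in\Dom(H)$ implies $\theta f\in\Dom(H)$, with
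\begin{align}
H(\theta f)&=\theta Hf-2\nabla\theta\cdot\nabla f-f\Delta\theta,\label{eq:leibniz}\\
q(\theta f,\theta f)&=\Re\langle Hf,\theta^2f\rangle+\|f\nabla\theta\|^2.\label{eq:ims}
\end{align}

\begin{lemma}\label{lem:weight}
Let $Hu=Eu$, and let $F\in C^\infty(X)$ be real with $\nabla F$ and $\Delta F$ bounded. If $f=e^Fu\in L^2$, then $f\in\Dom(H)$,
\begin{equation}\label{eq:conjugated}
(H-E-|\nabla F|^2)f+A_{\nabla F}f=0,
\end{equation}
and $\|f\|_Q\le C\|f\|$, where $C$ depends only on $H$, $E$ and a bound for $|\nabla F|$.
\end{lemma}

\begin{proof}
The functions $\theta_k=e^F/(1+e^F/k)$ are admissible in \eqref{eq:ims}, and $|\nabla\theta_k|\le|\nabla F|\theta_k$. By \eqref{eq:coercive}, $\|\theta_ku\|_Q\le C\|f\|$. Since $\theta_ku\to f$ in $L^2$, we get $f\in Q$ with the same bound. Given $g\in C_c^\infty(\Omega)$, apply \eqref{eq:leibniz} to $u$ with a $\theta$ equal to $e^F$ near the support of $g$. This gives
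\[
q(f,g)=\big\langle(E+|\nabla F|^2)f-A_{\nabla F}f,g\big\rangle,
\]
and the rest follows because $C_c^\infty(\Omega)$ is dense in $Q$.
\end{proof}

\subsection{Choice of the multipliers}
We begin with the convex function of Graf \cite{Gra}; see also \cite{De}. We include the construction for completeness.

\begin{lemma}\label{lem:graf}
There are a convex $G\in C^\infty(X)$ and $C_1>0$ such that:
\begin{itemize}
\item[(a)] $G-\frac12|x|^2$ and all its derivatives are bounded;
\item[(b)] $\nabla^bG(x)=0$ if $|x^b|\le1$;
\item[(c)] $D^2G(x)$ is the orthogonal projection onto $X_a$ if $|x^a|\le1$ and $|x^b|\ge C_1$ for all $b\not\le a$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $C_0\ge1$ so that
\begin{equation}\label{eq:join}
|x^{a\vee b}|^2\le C_0\big(|x^a|^2+|x^b|^2\big)\quad\text{for all }a,b,x.
\end{equation}
Let $M=1+10C_0$, $\tau_{\zero}=0$, and $\tau_a=M^{\dim X^a}$ for $a\neq\zero$. Define
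\[
G_0(x)=\tfrac12\max_a\big(|x_a|^2+\tau_a\big)=\tfrac12|x|^2+\tfrac12\max_a\big(\tau_a-|x^a|^2\big).
\]
This function is convex and the last maximum lies between $0$ and $\tau_{\one}$. Let $G$ be the convolution of $G_0$ with a smooth even probability density supported in the unit ball. Then $G$ is convex and satisfies (a).

Suppose the maximum at $x$ is attained at $a$. Then $|x^a|^2\le\tau_a$. If $b\not\le a$ and $c=a\vee b$, then $|x^c|^2\ge\tau_c-\tau_a$, $\tau_a\le\tau_c/M$ and $\tau_c\ge M$. By \eqref{eq:join},
\[
C_0|x^b|^2\ge\tau_c-(1+C_0)\tau_a\ge M-1-C_0=9C_0.
\]
So on $\{|x^b|<3\}$ the maximum is attained only at indices $a\ge b$. For these $X_a\subset X_b$, and hence $G_0$ depends only on $x_b$ there. This proves (b).

Let $x$ be as in (c), let $|z-x|<2$, and let the maximum at $z$ be attained at $c$. Since $|z^a|<3$, we have $c\ge a$. If $c\ne a$, then $c\not\le a$ and $|z^c|>C_1-2$. With $C_1=2+\sqrt{\tau_{\one}}$ this contradicts $|z^c|^2\le\tau_c$. Thus $G_0(z)=\frac12(|z_a|^2+\tau_a)$, which gives (c).
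\end{proof}

A level set of $G$ yields a function of Yafaev's type.

\begin{lemma}\label{lem:gauge}
There are $\delta>0$ and a convex function $m$ on $X$, positively homogeneous of degree one and smooth away from $0$, such that for $x\ne0$
\[
c|x|\le m(x)\le C|x|,\qquad c\le|\nabla m(x)|\le C,
\]
with $c>0$, and $\nabla^bm(x)=0$ whenever $|x^b|\le2\delta|x|$.
\end{lemma}

\begin{proof}
The set $\{G\le G(0)+1\}$ is a compact convex neighbourhood of $0$. Let $m$ be its Minkowski functional and $\Sigma=\{m=1\}$ its boundary. By convexity, $x\cdot\nabla G\ge1$ on $\Sigma$. The implicit function theorem shows that $m$ is smooth away from $0$, with $\nabla m=\nabla G/(x\cdot\nabla G)$ on $\Sigma$. The two-sided bounds follow by homogeneity. Put $2\delta=1/\max_\Sigma|x|$. If $|x^b|\le2\delta|x|$, the point $z=x/m(x)\in\Sigma$ has $|z^b|\le1$, and so $\nabla^bm(x)=\nabla^bm(z)=0$.
\end{proof}

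Fix $R_1\ge\max\{2,R_0/\delta\}$ so that $m\ge1$ for $|x|\ge R_1$. In this region we define
\begin{equation}\label{eq:phi}
\phi(x)=\varphi(m(x)),\qquad\varphi(r)=3r-\int_1^r\frac{ds}{1+\log s},\qquad w(x)=\frac1{|x|\log^2|x|}.
\end{equation}
The profile $\varphi$ is the one of \cite{EFV}. For $r\geq1$ it satisfies $2\le\varphi'\le3$, $\varphi''=r^{-1}(1+\log r)^{-2}$ and $|\varphi^{(k)}|\le C_kr^{1-k}$. Since
\[
D^2\phi=\varphi''(m)\,\nabla m\otimes\nabla m+\varphi'(m)D^2m,
\]
Lemma \ref{lem:gauge} and homogeneity give, for $|x|>R_1$,
\begin{gather}
D^2\phi\ge0,\qquad \nabla\phi\cdot D^2\phi\nabla\phi\ge cw,\qquad|\nabla\phi|\le C,\qquad|\Delta^2\phi|\le C|x|^{-3},\label{eq:phibounds}\\
\nabla^b\phi(x)=0\quad\text{if }|x^b|\le2\delta|x|.\label{eq:phiflat}
\end{gather}
The Hessian of $\phi$ vanishes in the directions of $X^b$ throughout the cone in \eqref{eq:phiflat}. The next estimate therefore takes all its positivity from the second inequality in \eqref{eq:phibounds}.

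\begin{proposition}[Carleman estimate]\label{prop:carleman}
Assume \eqref{eq:long}, \eqref{eq:core} and \eqref{eq:half}. There are $\lambda_0,C>0$ such that
\begin{equation}\label{eq:carleman}
\lambda^3\int w\,e^{2\lambda\phi}|v|^2\,dx\le C\int e^{2\lambda\phi}|(H-E)v|^2\,dx
\end{equation}
for all $\lambda\ge\lambda_0$, all $E\in\R$, and all $v\in\Dom(H)$ whose support is a compact subset of $\{x\in X:|x|>R_1\}$.
\end{proposition}

Note that the support of $v$ may meet $\partial\Omega$.

\begin{proof}
For $b\ne\zero$ let $\chi_b(x)=\chi\big(|x^b|/(\delta|x|)\big)$, so that $|\nabla\chi_b|\le C/|x|$. Write $H=H_c+W_1+W_2$, where
\[
W_1=\sum_{b}\big(V_b^l+\chi_bV_b^s\big),\qquad W_2=\sum_b(1-\chi_b)V_b^s.
\]
Where $\chi_b\ne1$ we have $|x^b|\ge\delta|x|$. So for $|x|>R_1$
\begin{equation}\label{eq:W2}
|W_2|^2\le C|x|^{-1-2\epsilon}\le Cw.
\end{equation}
By \eqref{eq:leibniz}, $f=e^{\lambda\phi}v$ belongs to $\Dom(H)$ and
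\begin{equation}\label{eq:split}
e^{\lambda\phi}(H-E)v=\mathcal Sf+\mathcal Af+W_2f,
\end{equation}
where
\[
\mathcal S=H_c+W_1-E-\lambda^2|\nabla\phi|^2,\qquad\mathcal A=\lambda(2\nabla\phi\cdot\nabla+\Delta\phi).
\]

Take a real $\zeta\in C_c^\infty(\{|x|>R_1\})$ equal to $1$ near the support of $f$, and put $Z=\lambda\zeta\nabla\phi$. Then $\mathcal Af=A_Zf$. The field $Z$ is tangential, by \eqref{eq:phiflat} and $\delta R_1\ge R_0$. Also by \eqref{eq:phiflat}, the field $\chi_bZ$ takes its values in $X_b$, so \eqref{eq:fibre} gives
\[
\int\chi_bV_b^s\dv(|f|^2Z)\,dx=-\int V_b^s\,(Z\cdot\nabla\chi_b)|f|^2\,dx.
\]
Proposition \ref{prop:comm} and \eqref{eq:potential} now yield
\begin{align*}
2\Re\langle\mathcal Sf,\mathcal Af\rangle={}&4\lambda\int\nabla f\cdot D^2\phi\nabla\overline f\,dx\\
&+\int\big(4\lambda^3\nabla\phi\cdot D^2\phi\nabla\phi-\lambda\Delta^2\phi-2\lambda\Gamma\big)|f|^2\,dx,
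\end{align*}
with
\[
\Gamma=\sum_b\big(\nabla^b\phi\cdot\nabla V_b^l+V_b^s\,\nabla\phi\cdot\nabla\chi_b\big).
\]
The term of index $b$ in $\Gamma$ vanishes unless $|x^b|\ge\delta|x|$. Therefore
\[
|\Gamma|+|\Delta^2\phi|\le C|x|^{-1-\epsilon}\le Cw.
\]
Using \eqref{eq:phibounds}, we obtain for large $\lambda$
\[
\|\mathcal Sf+\mathcal Af\|^2\ge2\Re\langle\mathcal Sf,\mathcal Af\rangle\ge c\lambda^3\int w|f|^2\,dx.
\]
By \eqref{eq:W2}, the term $W_2f$ in \eqref{eq:split} is absorbed once $\lambda$ is large enough. None of the constants depends on $E$ or $v$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:decay}}
To prove (i), fix $T$ with $\{m\ge T\}\subset\{|x|>R_1\}$, and let $B$ be a ball containing $\{m\le2T\}$. Suppose $\alpha(u)=\infty$. By Lemma \ref{lem:weight} with $F=\beta\langle x\rangle$, both $e^{\beta|x|}u$ and $e^{\beta|x|}\nabla u$ are in $L^2$ for every $\beta$. For large $L$ apply \eqref{eq:carleman} to
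\[
v=\big(1-\chi(m/T)\big)\chi(|x|/L)\,u.
\]
By \eqref{eq:leibniz}, the right-hand side of \eqref{eq:carleman} is at most
\[
Ce^{2\lambda\varphi(2T)}\|u\|_{H^1}^2+C\int_{|x|\ge L}e^{2\lambda\phi}\big(|u|^2+|\nabla u|^2\big)\,dx,
\]
with $C$ independent of $\lambda$ and $L$. Since $\phi$ grows linearly, the last integral tends to $0$ as $L\to\infty$. As $\phi\ge\varphi(2T)$ on $\{m\geq2T\}$, we conclude that
\[
\lambda^3\int_{m\ge2T}w|u|^2\,dx\le C\|u\|_{H^1}^2\qquad\text{for all }\lambda\ge\lambda_0.
\]
Hence $u=0$ on $\{m\ge2T\}$.

Part (ii) is proved in Appendix \ref{sec:app}.

For (iii), we show by induction on $\dim X^a$ that $H^a$ has no positive eigenvalues. This is clear for $a=\zero$. If it holds for all $b\le a$ with $b\ne a$, then the thresholds of $H^a$ are nonpositive. Let $H^ag=\mu g$ with $g\neq0$. By hypothesis the support of $g$ is unbounded, so (i), applied to $H^a$, gives $\alpha(g)<\infty$. Then (ii) gives $\mu+\alpha(g)^2\le0$. This completes the induction, and for $a=\one$ it also gives $\alpha(u)\le\sqrt{-E}$.\qed

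\subsection{Proof of Theorem \ref{thm:main}}
We use the classical unique continuation theorem \cite[Theorem 17.2.6]{H}: if $g\in H^2_{loc}(U)$ on a connected open set $U$, if $|\Delta g|\le W|g|$ with $W\in L^\infty_{loc}(U)$, and if $g$ vanishes on a nonempty open subset, then $g=0$ in $U$.

Suppose no $\Omega^a$, $a\ne\zero$, has a bounded component. Let $H^ag=\mu g$, where $g$ has bounded support. The potential is locally bounded in $\Omega^a$, so $g\in H^2_{loc}(\Omega^a)$. Every component of $\Omega^a$ contains a nonempty open set on which $g$ vanishes, and hence $g=0$. By Theorem \ref{thm:decay} (iii), applied to each $H^a$, there are no positive eigenvalues or thresholds.

Conversely, let $U$ be a bounded component of $\Omega^a$, $a\neq\zero$. Then $L^2(U)$ reduces $H^a$, and the part of $H^a$ in $L^2(U)$ has compact resolvent by Rellich's theorem. Its eigenvalues tend to $+\infty$, and they are eigenvalues or thresholds of $H$.

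Finally, suppose that $\Omega$ is connected, and let $a\ne\zero$. For $b\not\le a$, the space $X_a\cap X_b$ is a proper subspace of $X_a$. So there is $z\in X_a$ with $z^b\ne0$ for all such $b$. If $y\in\Omega^a$, then $y+tz\in\Omega$ for large $t$. Thus $\Omega^a$ is the projection of $\Omega$ onto $X^a$, and it is connected. It is also unbounded: if $y\in X^a$ has $y^b\ne0$ for all $\zero\ne b\le a$, then $ty\in\Omega^a$ for large $t$. The first part of the proof therefore applies.\qed

\appendix

\section{Finite rates of decay}\label{sec:app}

We prove Theorem \ref{thm:decay} (ii) by the scheme of Froese and Herbst \cite{FH}, with Graf's vector field as in \cite{Gri}. In place of the Mourre estimate we use the following compactness lemma.

\begin{lemma}\label{lem:weyl}
Let $\mu\in\R\setminus\mathcal T$. Suppose $f_n\in\Dom(H)$, $\|f_n\|=1$, $\|(H-\mu)f_n\|\to0$, and $f_n\to0$ in $L^2_{loc}(X)$. Then there are $a\ne\one$ and $\rho,\kappa>0$ such that, for every $L>0$,
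\[
\limsup_{n\to\infty}\int_{\{|x^a|\le\rho,\ |x^b|\ge L\text{ for all }b\not\le a\}}|\nabla_af_n|^2\,dx\ge\kappa.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:coercive}, $f_n$ is bounded in $Q$. Call an index $a$ \emph{occupied} if $\limsup_n\int_{|x^a|\le\rho}|f_n|^2dx>0$ for some $\rho$. The index $\zero$ is occupied and $\one$ is not. Let $a$ be a maximal occupied index.

If $b\not\le a$, then $c=a\vee b$ is not occupied. By \eqref{eq:ims} and \eqref{eq:coercive}, $\chi(|x^c|/\rho)f_n\to0$ in $Q$ for every $\rho$. With \eqref{eq:join} this gives
\begin{equation}\label{eq:empty}
\int_{|x^a|\le L,\ |x^b|\le L}\big(|f_n|^2+|\nabla f_n|^2+P|f_n|^2\big)\,dx\to0\qquad(b\not\le a,\ L>0).
\end{equation}
So it suffices to derive a contradiction from the assumption
\begin{equation}\label{eq:rest}
\int_{|x^a|\le\rho}|\nabla_af_n|^2\,dx\to0\qquad\text{for every }\rho>0.
\end{equation}
We do so by constructing an eigenfunction of $H^a$ with eigenvalue $\mu$. When $a=\zero$, all spaces of functions on $\Omega^a$ below are to be read as $\C$.

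The sequence $f_n$ is bounded in $L^2(X_a;Q^a)$. Let $(e_j)$ be an orthonormal basis of $L^2(\Omega^a)$. The restriction map from $Q^a$ to $L^2(\{|y|\le\rho\})$ is compact. Hence for every $\gamma>0$ there are $J$ and $C$ with
\[
\int_{|y|\le\rho}|g|^2\,dy\le\gamma\|g\|_{Q^a}^2+C\sum_{j\le J}|\langle g,e_j\rangle|^2,\qquad g\in Q^a.
\]
Apply this to $f_n(\cdot,x_a)$ and integrate in $x_a$. Since $a$ is occupied, a small $\gamma$ gives an index $j$ and a subsequence along which
\[
h_n(x_a)=\langle f_n(\cdot,x_a),e_j\rangle
\]
satisfies $\|h_n\|\ge c>0$. The $h_n$ are bounded in $H^1(X_a)$. The functions
\[
g_n=\int_{X_a}f_n(\cdot,x_a)\,\overline{h_n(x_a)}\,dx_a
\]
are bounded in $Q^a$, and $\langle g_n,e_j\rangle=\|h_n\|^2$. Along a further subsequence they converge weakly in $Q^a$ to some $g\ne0$.

Let $\psi\in C_c^\infty(\Omega^a)$ be supported in $\{|y|<\rho\}$, let $L>2(\rho+R_0)$, and put
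\[
\eta(x_a)=\prod_{b\not\le a}\Big(1-\chi\big(|(x_a)^b|/L\big)\Big),\qquad\Psi_n(x)=\psi(x^a)\eta(x_a)h_n(x_a).
\]
On the support of $\psi(x^a)\eta(x_a)$ we have $|x^b|\ge L/2>R_0$ for all $b\not\le a$. Approximating $h_n$ in $H^1(X_a)$ by test functions, we see that $\Psi_n$ is a bounded sequence in $Q$, and that
\begin{align*}
\langle(H-\mu)f_n,\Psi_n\rangle={}&\int_{X_a}(q^a-\mu)\big(f_n(\cdot,x_a),\psi\big)\,\eta\overline{h_n}\,dx_a+\int\nabla_af_n\cdot\nabla_a\overline{\Psi_n}\,dx\\
&+\sum_{b\not\le a}\int(V_b^l+V_b^s)f_n\overline{\Psi_n}\,dx.
\end{align*}
As $n\to\infty$, the left-hand side tends to $0$, and so does the second term on the right, by \eqref{eq:rest}. The last sum is $o(1)$ as $L\to\infty$, uniformly in $n$.

In the first term $f_n$ can be replaced by $\chi(|x^a|/\rho)f_n$. Where $|x^a|\le2\rho$ and $\eta\ne1$, some $b\not\le a$ has $|x^b|\le2L+2\rho$. So, by \eqref{eq:empty} and the Cauchy--Schwarz inequality, replacing $\eta$ by $1$ changes this term by $o(1)$ as $n\to\infty$. It then becomes $(q^a-\mu)(g_n,\psi)$.

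Letting $n\to\infty$ and then $L\to\infty$, we get $(q^a-\mu)(g,\psi)=0$ for every $\psi$. Thus $H^ag=\mu g$, contrary to $\mu\notin\mathcal T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:decay} {\rm(ii)}]
Let $\alpha=\alpha(u)<\infty$, and suppose that $\mu=E+\alpha^2\notin\mathcal T$. With $r=\langle x\rangle$ and $\alpha_n=\max\{\alpha-\frac1n,0\}$, put
\[
F_n=\vartheta_n(r),\qquad\vartheta_n(r)=\alpha_nr+\frac2n\,\frac r{1+r/L_n}.
\]
For any $L_n\ge1$ we have $e^{F_n}u\in L^2$. Since $\alpha_n+\frac2n>\alpha$, monotone convergence lets us choose $L_n$ with $\|e^{F_n}u\|\ge n$. Note that
\begin{equation}\label{eq:theta}
0<\vartheta_n'\le\alpha+2,\qquad|\vartheta_n'-\alpha|\le\tfrac2n,\qquad r|\vartheta_n''|\le\min\{\tfrac4n,2\vartheta_n'\}.
\end{equation}
Since $|\nabla F_n|^2=(\vartheta_n')^2(1-r^{-2})$, it follows that
\begin{equation}\label{eq:gradF}
\big||\nabla F_n|^2-\alpha^2\big|+r\big|\nabla|\nabla F_n|^2\big|\le C\big(n^{-1}+r^{-2}\big).
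\end{equation}
Let $f_n=e^{F_n}u/\|e^{F_n}u\|$ and $\mathcal A_n=A_{\nabla F_n}$. By Lemma \ref{lem:weight}, $f_n$ is bounded in $Q$, and by construction $f_n\to0$ in $H^1_{loc}(X)$. So $\mathcal A_nf_n$ is bounded in $L^2$ and tends to $0$ in $L^2_{loc}(X)$. Also,
\[
\epsilon_n:=\int(n^{-1}+r^{-2})|f_n|^2\,dx\to0.
\]

For $\ell\ge R\ge2R_0$ put
\[
G_R(x)=R^2G(x/R),\qquad\chi_\ell=\chi(|x|/\ell),\qquad Z=\chi_\ell\nabla G_R.
\]
In the rest of the proof, constants are independent of $n,R,\ell$. By Lemma \ref{lem:graf} (a) and (b), the field $Z$ is tangential, its derivatives of orders one to three are bounded, and
\begin{equation}\label{eq:Z}
|\nabla G_R-x|\le CR,\qquad|\nabla^bG_R|\le C|x^b|\,1_{\{|x^b|\ge R\}},\qquad|\Delta^2G_R|\le CR^{-2}.
\end{equation}
Pairing \eqref{eq:conjugated} with $A_Zf_n$ gives
\begin{equation}\label{eq:pair}
2\Re\big\langle(H-E-|\nabla F_n|^2)f_n,A_Zf_n\big\rangle+2\Re\langle\mathcal A_nf_n,A_Zf_n\rangle=0.
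\end{equation}

We first estimate the second term. We have $\nabla F_n=k_nx$ with $k_n=\vartheta_n'/r$. By \eqref{eq:theta}, $|x\cdot\nabla k_n|\le3k_n$ and $k_n^{-1}\ge cr$. Since $\mathcal A_n=k_n(2x\cdot\nabla+\dim X)+x\cdot\nabla k_n$, it follows from \eqref{eq:Z} that
\[
\big|A_Zf_n-\chi_\ell k_n^{-1}\mathcal A_nf_n\big|\le CR\big(|f_n|+|\nabla f_n|\big).
\]
Hence the second term of \eqref{eq:pair} is at least $c\int\chi_\ell\,r|\mathcal A_nf_n|^2dx-CR\|\mathcal A_nf_n\|$.

In the first term we use \eqref{eq:potential} and \eqref{eq:Z}. The contribution of $E+|\nabla F_n|^2$ is $O(\epsilon_n)$, by \eqref{eq:gradF}, and that of $V_b^l$ is $O(R^{-\epsilon})$. By \eqref{eq:fibre}, the contribution of $V_b^s$ has absolute value
\[
2\Big|\int V_b^s\dv(|f_n|^2Z^b)\,dx\Big|\le C\sup_{|y|\ge R}|y||V_b^s(y)|.
\]
The contribution of $H_c$ is given by Proposition \ref{prop:comm}. By dominated convergence it tends, as $\ell\to\infty$, to
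\[
4\int\nabla f_n\cdot D^2G_R\nabla\overline{f_n}\,dx-\int(\Delta^2G_R)|f_n|^2\,dx.
\]
Altogether, by Fatou's lemma,
\begin{equation}\label{eq:virial}
4\int\nabla f_n\cdot D^2G_R\nabla\overline{f_n}\,dx+c\int r|\mathcal A_nf_n|^2\,dx\le CR\|\mathcal A_nf_n\|+C\epsilon_n+\omega(R),
\end{equation}
where $\omega(R)$ is independent of $n$ and tends to $0$ as $R\to\infty$.

Both terms on the left are nonnegative. Taking $R=2R_0$, we see that $\int r|\mathcal A_nf_n|^2dx$ is bounded. Since $\mathcal A_nf_n\to0$ locally, this forces $\|\mathcal A_nf_n\|\to0$. Then \eqref{eq:conjugated} and \eqref{eq:gradF} give $\|(H-\mu)f_n\|\to0$.

Let $a,\rho,\kappa$ be given by Lemma \ref{lem:weyl}, and let $R\ge\max\{\rho,2R_0\}$. On the set in that lemma with $L=C_1R$, the first integrand in \eqref{eq:virial} equals $|\nabla_af_n|^2$, by Lemma \ref{lem:graf} (c). Elsewhere it is nonnegative. Letting $n\to\infty$ in \eqref{eq:virial}, we obtain $4\kappa\le\omega(R)$, which is false for large $R$.
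\end{proof}

\begin{thebibliography}{99}

\bibitem{AIIS} T. Adachi, K. Itakura, K. Ito and E. Skibsted, \emph{New methods in spectral theory of $N$-body Schr\"odinger operators}, Rev. Math. Phys. 33 (2021); arXiv:1804.07874.

\bibitem{A} S. Agmon, \emph{Lower bounds for solutions of Schr\"odinger equations}, J. Analyse Math. 23 (1970), 1--25.

\bibitem{BGS} A. Boutet de Monvel, V. Georgescu and A. Soffer, \emph{$N$-body Hamiltonians with hard-core interactions}, Rev. Math. Phys. 6 (1994), 515--596.

\bibitem{De} J. Derezi\'nski, \emph{Asymptotic completeness of long-range $N$-body quantum systems}, Ann. of Math. 138 (1993), 427--476.

\bibitem{EFV} L. Escauriaza, L. Fanelli and L. Vega, \emph{Carleman estimates and necessary conditions for the existence of waveguides}, Indiana Univ. Math. J. 61 (2012), 15--30.

\bibitem{FH} R. Froese and I. Herbst, \emph{Exponential bounds and absence of positive eigenvalues for $N$-body Schr\"odinger operators}, Comm. Math. Phys. 87 (1982), 429--447.

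\bibitem{Gra} G. M. Graf, \emph{Asymptotic completeness for $N$-body short-range quantum systems: a new proof}, Comm. Math. Phys. 132 (1990), 73--101.

\bibitem{Gri} M. Griesemer, \emph{$N$-body quantum systems with singular potentials}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 69 (1998), 135--187.

\bibitem{H} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III}, Springer, 1985.

\bibitem{IS1} K. Ito and E. Skibsted, \emph{Absence of positive eigenvalues for hard-core $N$-body systems}, Ann. Henri Poincar\'e 15 (2014); arXiv:1207.7190.

\bibitem{IS2} K. Ito and E. Skibsted, \emph{Rellich's theorem and $N$-body Schr\"odinger operators}, Rev. Math. Phys. 28 (2016); arXiv:1602.07493.

\bibitem{K} T. Kato, \emph{Growth properties of solutions of the reduced wave equation with a variable coefficient}, Comm. Pure Appl. Math. 12 (1959), 403--425.

\bibitem{RS} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics IV: Analysis of Operators}, Academic Press, 1978.

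\bibitem{S} B. Simon, \emph{On positive eigenvalues of one-body Schr\"odinger operators}, Comm. Pure Appl. Math. 22 (1969), 531--538.

\bibitem{Y} D. Yafaev, \emph{Radiation conditions and scattering theory for $N$-particle Hamiltonians}, Comm. Math. Phys. 154 (1993), 523--554.

\end{thebibliography}

\end{document}
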